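# Smaller cell decompositions of the Fulton–MacPherson operads, in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Previous results and new theorems

Let $F_n$, $n\ge2$, be the Fulton–MacPherson operad. For $k\ge2$, the space $F_n(k)$ is a compact manifold of dimension $n(k-1)-1$. Its interior $C_n(k)$ is the space of $k$ distinct labelled points of $\mathbb R^n$ modulo translations and positive dilations.

An **operadic decomposition** is a finite CW structure on each $F_n(k)$ such that $\Sigma_k$ permutes the cells and every composite of cells is a cell. Its interior cells are its **generators**. It is **semialgebraic** if all cells have semialgebraic characteristic maps. If $a_k$ is the number of $\Sigma_k$-orbits of cells, its **growth rate** is $\limsup a_k^{1/k}$.

### Previous results

- Getzler and Jones [GJ] proposed the Fox–Neuwirth cells as generators. Tamarkin showed that these do not give a CW complex (see [V]). Kontsevich and Soibelman [KS] conjectured a much larger decomposition of $F_2$.
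- Salvatore [S1] constructed a regular operadic decomposition of $F_2$. Its cells are indexed by trees with edges of two colours and vertices labelled by cells of the cacti complexes $\mathcal C$. Its chain operad is $\Omega\mathrm B\,C_*(\mathcal C)$. He expected it to be the smallest combinatorial decomposition, and observed that higher cacti cannot play the same role for $n>2$.
- Salvatore [S2] proved $F_n\cong WF_n$, where $W$ is the Boardman–Vogt construction. Bottman [Bo] constructed a simplicial operad that is conjecturally isomorphic to $F_2$. Rossi and Salvatore [RoS] dualised a cacti decomposition of the closed manifolds $\overline{\mathcal M}_{0,k+1}$. I borrow the idea of dualising from them.

To my knowledge, [S1] is the smallest known operadic decomposition of $F_2$, and none has been published for $n\ge3$. This account and the references are from memory.

### New results

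The first theorem keeps regularity, explicit indexing and an explicit chain operad, with exponentially fewer cells. It disproves the minimality expected in [S1].

**Theorem A.** There is an explicit operad $Q$ of finite posets, whose elements are *uncoloured* trees labelled by cacti cells, with the following properties.

1. $F_2\cong|Q|$ as topological operads, where $|\cdot|$ denotes the order complex.
2. $F_2$ has a regular operadic decomposition with face posets $Q(k)^{op}$. It has one generator of codimension $d$ for each $d$-cell of $\mathcal C(k)$.
3. Its integral chain operad is isomorphic to the regraded dual of the bar construction,
$$\mathcal D(k)_j=\operatorname{Hom}\big(\mathrm B\,C_*(\mathcal C)(k)_{2k-2-j},\,\mathbb Z\big).$$
4. It has fewer cells than Salvatore's in every arity $k\ge3$. Its growth rate is $7+4\sqrt3$, whereas his is $11+2\sqrt{30}$.

The second theorem treats all $n$ and is independent of [S1]. A **semialgebraic $d$-cell** is a set semialgebraically homeomorphic to $\mathbb R^d$. A **cell partition** is a finite partition into such cells in which each frontier $\bar e\setminus e$ is contained in the union of the cells of dimension less than $\dim e$.

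**Theorem B.** Let $n\ge2$.

1. Choose any $\Sigma_k$-invariant cell partition of $C_n(k)$, independently for each $k$. After equivariant isotopies of the spaces $C_n(k)$, these cells are the generators of a semialgebraic operadic decomposition of $F_n$.
2. In particular, $F_n$ has a semialgebraic operadic decomposition with exactly the Getzler–Jones indexing set and cell dimensions. It has $k!\,n^{k-1}$ generators in arity $k$.
3. A semialgebraic operadic decomposition with $g_{k,j}$ orbits of $j$-dimensional generators in arity $k$ exists if and only if each $F_n(k)/\Sigma_k$ has a PL handle decomposition on its boundary with $g_{k,j}$ handles of index $j$.

**Theorem C.** Let $\rho_n$ be the infimum of the growth rates of all operadic decompositions of $F_n$. Then
$$4n\le\rho_n\le(3+2\sqrt2)\,n,\qquad \rho_n=4n+O(1),\qquad 11.1<\rho_2<11.66 .$$

| Decomposition of $F_2$ | Regular | $a_2,\dots,a_5$ | Growth rate |
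|---|---|---|---|
| Salvatore | yes | 2, 22, 302, 4642 | ≈ 21.95 |
| Theorem A | yes | 2, 14, 122, 1190 | ≈ 13.93 |
| Theorem B(2) | not claimed | 2, 12, 88, 720 | ≈ 11.66 |
| Any | | | > 11.1 |

I do not claim regularity in Theorem B. Section 6 gives regular decompositions for all $n$, including ones with chain operad of the form $\Omega\mathrm B$, but without a size bound.

## 2. Conventions and standard tools

A **tree** on a finite set $I$ is a family $T$ of subsets of $I$ of size at least 2 that contains $I$ and whose members are pairwise nested or disjoint. Put $E(T)=T\setminus\{I\}$. The **inputs** of $S\in T$ are the maximal proper subsets of $S$ that are singletons or belong to $T$. They form a set $\operatorname{in}S$. Our operads have a single point in arity 1 and nothing in arity 0.

The spaces $F_n(I)$ are compact semialgebraic manifolds with boundary. The compositions are semialgebraic embeddings, and the symmetric groups act freely and semialgebraically. As an operad of sets, $F_n$ is free on the interiors [GJ; LV, Ch. 5].

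Consequently the cells of an operadic decomposition are indexed by trees labelled by generators. The symmetric groups act freely on cells, since no nontrivial finite group acts freely on $\mathbb R^d$.

We use the following facts.

**(T1)** Compact semialgebraic sets can be triangulated compatibly with finitely many semialgebraic subsets. A nonempty semialgebraic set satisfies $\dim(\bar Z\setminus Z)<\dim Z$ [D].

**(T2)** Polyhedra that are locally subanalytically homeomorphic are PL homeomorphic [SY]. In particular, a triangulated compact semialgebraic manifold is a PL manifold, so its boundary has a semialgebraic collar.

**(T3)** From PL topology [RS, Chs. 3, 5, 6]:

- **(a)** Removing the interior of a PL $d$-ball from a PL $d$-sphere leaves a PL ball. Removing the interior of a PL $d$-ball that lies in the interior of another leaves a PL annulus.
- **(b)** In a manifold without boundary, the regular neighbourhoods of a compact polyhedron $Y$ are its compact manifold neighbourhoods that collapse to $Y$. Any two are related by a compactly supported ambient PL isotopy fixing $Y$.
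- **(c)** In an $m$-manifold without boundary, a compact $p$-polyhedron can be moved off a closed $q$-polyhedron by a compactly supported PL isotopy if $p+q<m$.
- **(d)** Adding one $j$-simplex to a subcomplex of a closed manifold adds a $j$-handle to its second derived neighbourhood. Handles can be reordered by index, with handles of equal index disjoint.

**(T4)** A regular cell complex whose closed cells are PL balls in a polyhedron is PL homeomorphic, cell by cell, to the order complex of its face poset. This follows by inductive coning.

**Join coordinates.** Let $Y$ be a full subcomplex of a finite simplicial complex. Let $s_Y$ be the sum of the barycentric coordinates at the vertices of $Y$. For $0<\tau<1$, the set $\{s_Y\ge\tau\}$ is a regular neighbourhood of $Y$ and collapses to $Y$. The segments joining $s_Y^{-1}(0)$ to $Y$ give a semialgebraic map
$$\{s_Y=\tau\}\times[\tau,1]\longrightarrow\{s_Y\ge\tau\}.\tag{1}$$
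Over $[\tau,1)$ it is a homeomorphism onto $\{\tau\le s_Y<1\}$.

## 3. The regular decomposition of $F_2$

### 3.1. The posets

A **cactus word** on $I$ uses every letter of $I$, has no equal adjacent letters, and has no subsequence $abab$ with $a\ne b$. These words index the cells of $\mathcal C(I)$, which are products of simplices. A word $u$ has dimension $\operatorname{length}(u)-|I|$, and the face relation is the subsequence relation.

An element of $Q(I)$ is a pair $q=(T,(u_S)_{S\in T})$, where $u_S$ is a cactus word on $\operatorname{in}S$. Put
$$E(q)=E(T),\qquad \operatorname{rk}q=|E(T)|+\sum_S\dim u_S .$$

Let $q'=(T',u')$ with $T'\subseteq T$, and let $S\in T$. Let $S'$ be the smallest member of $T'$ containing $S$. The **induced word** $q'|_S$ is obtained from $u'_{S'}$ in three steps: delete the letters not contained in $S$; replace each remaining letter by the input of $S$ in $T$ that contains it; merge equal neighbours. Define
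$$q'\le q\iff T'\subseteq T\ \text{ and }\ q'|_S\text{ is a subsequence of }u_S\text{ for all }S\in T .$$
We regard a single word as a labelled tree with one vertex. For example, $132$ lies below the tree with extra vertex $S=\{1,2\}$, root label $S3S$ and $u_S=12$.

Inducing words is transitive and preserves subsequences, so this is a partial order. Grafting identifies the poset $Q(I/S)\times Q(S)$ with the upper set $\{q:S\in E(q)\}$ of $Q(I)$. Hence $Q$ is an operad of posets, and $|Q|$ is a topological operad whose compositions are embeddings.

Let $L(I)$ consist of the pairs $(q,J)$ with $J\subseteq E(q)$, ordered by
$$(q',J')\le(q,J)\iff q'\le q\text{ and }J'\supseteq J .$$
Make $L$ an operad by grafting and putting the new edge into $J$.

### 3.2. Results used from Salvatore

Section numbers refer to the arXiv version of [S1].

**(S1)** (§4.) Iterated composition of cacti is a PL embedding $\theta_T:\prod_{S\in T}\mathcal C(\operatorname{in}S)\to\mathcal C(I)$. Its image consists of the cells $v$ for which every $v|_S$ is a cactus word. Its inverse sends the open cell $v$ into the product of the open cells $v|_S$.

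**(S2)** (§§5–6.) Introduce a coordinate $\lambda_S\in[0,1]$ for each $S\subsetneq I$ with $|S|\ge2$. For $(q,J)\in L(I)$, the PL balls
$$\theta_T\Big(\prod_S\bar u_S\Big)\times\{\lambda:\ \lambda_S=1\text{ for }S\notin E(T),\ \lambda_S=0\text{ for }S\in J\}$$
have dimension $\operatorname{rk}q-|J|$. They form a regular complex $N(I)$ homeomorphic to $F_2(I)$. Its interior $N^\circ(I)$ is the union of the open cells with $J=\emptyset$. The complex $\mathrm B\,C_*(\mathcal C)(I)$ is $C_*(N(I),\partial N(I))$ shifted up by one, with its basis of labelled trees corresponding to these cells.

The face poset of $N(I)$ is $L(I)$. Indeed, by (S1) the first factor above is the union of the cells $v\le q$, and for each $q'$ some word $v$ induces exactly the labels of $q'$.

**(S3)** (§§3 and 5, with equal weights.) There is a homeomorphism $\Xi:C_2(k)\to N^\circ(k)$ constructed from the flow lines of $p(z)=\prod(z-z_i)$. Let $V$ be the set of critical values of $p$. Each $\lambda_S$ equals $|v/v'|^{1/k}$ for some $v,v'\in V$. Each simplex coordinate $t$ of the cactus is a difference of values of $(\arg p)/2\pi$ on critical flow lines or the base flow line. Thus
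$$e^{2\pi it}=\omega/\omega'\quad\text{for some }\omega,\omega'\in\{1\}\cup\{v/|v|:v\in V\}.$$

**(S4)** (Theorem 1.1 and §7.) $F_2$ has a regular operadic decomposition whose operad of face posets is $L$.

### 3.3. Two families of balls in $|Q|$

**Lemma 1.** For $q\in Q(k)$, the complex $|Q_{>q}|$ is a PL sphere of dimension $2k-4-\operatorname{rk}q$.

*Proof.* Links in a triangulated topological manifold need not be spheres, so we first show that $N^\circ(k)$ is a PL manifold.

Let $\Gamma\subset C_2(k)\times N^\circ(k)$ consist of all pairs satisfying the conditions on $\lambda_S$ and $t$ in (S3). Since $t\in[0,1]$, the set $\Gamma$ is definable in the o-minimal structure of globally subanalytic sets. Its fibres over $C_2(k)$ are finite, because there are finitely many cells and finitely many choices for each coordinate.

By o-minimal cell decomposition [D], $C_2(k)$ is a finite union of connected definable sets over each of which $\Gamma$ is a finite disjoint union of graphs of continuous definable maps. On each such set, the continuous map $\Xi$ must agree with one of those maps. Hence $\Xi$ is subanalytic.

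The space $C_2(k)$ is semialgebraically homeomorphic to an open subset of the boundary of a $(2k-2)$-cube. By (T2), $N^\circ(k)$ is therefore a PL manifold.

Identify $N(k)$ with $|L(k)|$ by (T4). A maximal chain in $L_{\le(q,\emptyset)}$ is a simplex of dimension $\operatorname{rk}q$ whose interior lies in $N^\circ(k)$. Its link is $|L_{>(q,\emptyset)}|=|Q_{>q}|$, which is thus a PL sphere of the stated dimension. ∎

For $c=(q,J)\in L(I)$, put
$$D(c)=\big|\{q'\le q:\ J\subseteq E(q')\}\big|\subseteq|Q(I)| .$$

**Lemma 2.** The sets $D(c)$ are the closed cells of a regular decomposition of $|Q(I)|$ with face poset $L(I)$. Composition maps $D(c_1)\times D(c_2)$ homeomorphically onto $D(c_1\circ c_2)$.

*Proof.* The second statement is immediate from the description of grafting.

To a chain $q_0<\dots<q_r$ assign $\kappa=(q_r,E(q_0))\in L(I)$. The chain lies in $D(c)$ exactly when $\kappa\le c$. Put $\dot D(c)=\bigcup_{c'<c}D(c')$. Then $D(c)\setminus\dot D(c)$ is the union of the open simplices with $\kappa=c$, so these sets partition $|Q(I)|$.

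It remains to prove that $D(c)$ is a PL ball of dimension $d=\operatorname{rk}q-|J|$ with boundary $\dot D(c)$. We induct on $|I|$ and then on $d$. If $J\neq\emptyset$, the claim follows by taking a product of balls from smaller arities.

Suppose $J=\emptyset$. By induction, $\dot D(c)$ is a regular complex of PL balls with face poset $L_{<c}$. By (T4) it is PL homeomorphic to the boundary of the cell $c$ of $N(I)$, so it is a PL $(d-1)$-sphere. Also, $D(c)$ is the cone $q*\Lambda$, where $\Lambda=|Q_{<q}|$.

If $E(q)=\emptyset$, then $\dot D(c)=\Lambda$ and we are done.

Otherwise $q$ is a vertex of the sphere $\dot D(c)$, since $(q,E(q))<c$. The simplices of this sphere that do not contain $q$ form exactly $\Lambda$. By (T3a), $\Lambda$ is a PL $(d-1)$-ball whose boundary is the link of $q$ in that sphere. Hence $q*\Lambda$ is a PL $d$-ball with boundary $\Lambda\cup(q*\partial\Lambda)=\dot D(c)$. ∎

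### 3.4. Proof of Theorem A(1)–(3)

**(1)** We construct homeomorphisms $|Q(k)|\to F_2(k)$ by induction on $k$, sending $D(c)$ onto the closed cell $c$ of (S4).

Cutting along $J$ writes each cell uniquely as a composite of cells with $J=\emptyset$. Thus both operads are free, as operads of sets, on the union of the open cells with $J=\emptyset$. The maps in smaller arities therefore determine an equivariant bijection between the unions of the cells with $J\ne\emptyset$, compatible with all compositions. On each closed cell it is a product of homeomorphisms, so it is a homeomorphism.

Extend it over the remaining cells in order of dimension. On one cell in each free $\Sigma_k$-orbit, cone the given homeomorphism of boundary spheres. Then extend equivariantly.

**(2)** By Lemma 1, $q^*=|Q_{\ge q}|$ is a ball of dimension $2k-3-\operatorname{rk}q$ with boundary $\bigcup_{q'>q}q'^*$. Its interior is the union of the open simplices with least vertex $q$. These balls therefore form an invariant regular decomposition with face poset $Q(k)^{op}$.

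Grafting is an isomorphism onto an upper set, so it maps $q_1^*\times q_2^*$ onto $(q_1\circ q_2)^*$. The indecomposable cells are those indexed by trees with one vertex. Transport this decomposition to $F_2$ by (1).

**(3)** The linear dual of the bar cooperad is a dg operad. The shift $2(k-1)$ is even and additive under composition, so $\mathcal D$ is a dg operad too. It has basis elements $q^\vee$ of degree $\dim q^*$, which compose by grafting up to sign. By (S2), $\partial q^\vee$ is a sum, with coefficients $\pm1$, over exactly the facets of $q^*$. We must show that the signs can be matched.

By (S2), $H_0(\mathcal D(k))=H^{2k-3}(F_2(k),\partial)\cong\mathbb Z$, and each basis element of degree 0 represents a generator. Hence all compositions in $H_0(\mathcal D)$ are isomorphisms.

A generator $\mu$ of $H_0(\mathcal D(2))$ is commutative, because a free involution of the circle $\mathcal C(2)$ preserves orientation. The generator $\mu\circ_1\mu$ is fixed by a transposition, so $\Sigma_3$ acts trivially on $H_0(\mathcal D(3))\cong\mathbb Z$. Thus $\mu$ is associative, and $H_0(\mathcal D)\cong\mathrm{Com}$. This gives augmentations $\mathcal D(k)\to\mathbb Z$ that form a map of operads.

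Define $f:C_*(F_2(k))\to\mathcal D(k)$ by $f(q^*)=\pm q^\vee$, choosing signs by induction on dimension. In degree 0, require $f$ to preserve the augmentation. In higher degrees, $f^{-1}(\partial q^\vee)$ is a reduced cycle with coefficients $\pm1$ on the top cells of the sphere $\partial q^*$. It is therefore a fundamental cycle, and exactly one sign gives $f\partial=\partial f$.

Finally, consider two injective augmented chain maps out of the cellular chains of a regular complex that agree up to sign on every cell. They are equal, by induction on dimension, since a cell of positive dimension has nonzero boundary. Apply this to $f\sigma$ and $\sigma f$ for a permutation $\sigma$, and to $f(-\circ-)$ and $f(-)\circ f(-)$. It follows that $f$ is an isomorphism of dg operads. ∎

Part (4) is proved in Section 5.

## 4. Proof of Theorem B

The idea is to deform each interior cell near the boundary so that its frontier falls into the correct skeleton. The deformation is a homeomorphism of the interior, but it need not be injective on the boundary.

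**Lemma 3.** Let $(X,X')$ be a compact polyhedral pair such that $e=X\setminus X'$ is a semialgebraic $d$-cell. Then $e$ has a semialgebraic characteristic map. For every PL $d$-ball $\sigma\subseteq e$, the polyhedron $X\setminus\operatorname{int}\sigma$ collapses to $X'$.

*Proof.* The case $d=0$ is trivial. For $d>0$, triangulate with $X'$ full and put $s=s_{X'}$. Choose $\tau<1$ with $\sigma\subset\{s<\tau\}$. Put $B=\{s\le\tau\}$ and $Z=\{s=\tau\}$.

By (1), the polyhedron $B\cup_Z\operatorname{cone}(Z)$ is a semialgebraic one-point compactification of $e$. It is therefore semialgebraically homeomorphic to $S^d$, and is a PL sphere by (T2). By (T3a), $B$ is a PL ball with boundary $Z$.

The map (1) now gives a characteristic map $B\cup_Z(Z\times[\tau,1])\to X$. The annulus $B\setminus\operatorname{int}\sigma$ collapses to $Z$, and $\{s\ge\tau\}$ collapses to $X'$. ∎

In particular, a cell partition of a compact semialgebraic set is a CW structure with semialgebraic characteristic maps.

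**Lemma 4.** Let $X$ be a closed semialgebraic $m$-manifold with a cell partition, and let $X_j$ be its skeleta. Let $A_0\subseteq\dots\subseteq A_m$ be compact semialgebraic subsets with $\dim A_j\le j$. There is a semialgebraic homotopy $h_t:X\to X$ such that:

- $h_0$ is the identity;
- $h_t$ is a homeomorphism for $t<1$;
- $h_1(A_j)\subseteq X_j$ for all $j$.

*Proof.* Triangulate $X$ compatibly with the cells and the $A_j$. Subdivide so that each cell $e$ contains a closed simplex $\sigma_e$ of dimension $\dim e$. Call this triangulation $K$.

Every subcomplex $Y$ of $K$ is full in the barycentric subdivision $K'$. Use $K'$ to define $s_Y$, and put $U(Y)=\{s_Y>0\}$.

*Step 1: a PL isotopy $f_t$ moves every $A_j$ into $U(X_j)$.*

Suppose that $A_i\subseteq U(X_i)$ has been arranged for all $i\ge j$, where $j\ge1$. This holds initially for $j=m$. Then $A_{j-1}\subseteq U(X_j)$. An isotopy compactly supported in $U(X_j)$ preserves all the inclusions already arranged.

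Let $Y$ be $X_j$ with the interiors of the simplices $\sigma_e$ of its $j$-cells removed. The closed subpolyhedron $U(X_j)\setminus U(Y)$ of $U(X_j)$ is the union of the open dual cells of those simplices. Its dimension is at most $m-j$. By (T3c), we can move $A_{j-1}$ off it within $U(X_j)$.

Now $A_{j-1}$ lies in a regular neighbourhood $R=\{s_Y\ge\tau\}$ of $Y$, for small $\tau$. By Lemma 3, $Y$ collapses to $X_{j-1}$. Hence $R$ is a regular neighbourhood of $X_{j-1}$ in the manifold $U(X_j)$. By (T3b), a compactly supported isotopy of $U(X_j)$ carries $R$ to $\{s_{X_{j-1}}\ge\frac12\}\subseteq U(X_{j-1})$. This completes the descending induction.

*Step 2: squeeze all these neighbourhoods at once.*

Put $s_j=s_{X_j}$ and $s_{-1}=0$. Choose $0<\varepsilon<1$ with $f_1(A_j)\subseteq\{s_j\ge\varepsilon\}$ for all $j$. Set
$$\phi_t(s)=(1-t)s+t\min(1,s/\varepsilon).$$
Define $r_t$ by multiplying the barycentric coordinates at the vertices of $K'$ in $X_j\setminus X_{j-1}$ by
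$$\frac{\phi_t(s_j)-\phi_t(s_{j-1})}{s_j-s_{j-1}} .$$
Those coordinates sum to the denominator, and the factor lies in $[0,1/\varepsilon]$. So the new coordinates extend continuously by zero where the denominator vanishes. Altogether they sum to 1.

Thus $r_t$ is a semialgebraic homotopy with $r_0=\mathrm{id}$ and $s_j\circ r_t=\phi_t\circ s_j$. For $t<1$, the same formula with $\phi_t^{-1}$ gives its inverse. The map $r_1$ sends $\{s_j\ge\varepsilon\}$ into $\{s_j=1\}=X_j$. Take $h_t=r_tf_t$. ∎

### Proof of B(1)

We induct on $k$. The composites of the cells already constructed form an invariant cell partition of $\partial F_n(k)$. Indeed, they partition it by freeness, and the frontier condition passes to products.

Put $M=F_n(k)/\Sigma_k$. Both this boundary partition and the given interior partition descend to $M$, because stabilisers of cells are trivial and no cell meets the frontier of a translate. Define
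$$A_j=\partial M\cap\bigcup_{\dim e\le j+1}\bar e,$$
where $e$ runs over the given interior cells. By (T1), $\dim A_j\le j$. Apply Lemma 4 to $X=\partial M$.

Choose a semialgebraic collar $\partial M\times[0,1]\subseteq M$ with the boundary at $t=1$. Define $H:M\to M$ by $H(x,t)=(h_t(x),t)$ on the collar and by the identity elsewhere. This map is continuous and semialgebraic, and it restricts to a homeomorphism of the interior.

For an interior $d$-cell $e$, compactness gives $\overline{H(e)}=H(\bar e)$. The frontier of $H(e)$ is therefore contained in the images of the interior cells of smaller dimension, together with
$$h_1(A_{d-1})\subseteq X_{d-1}.$$
So the cells $H(e)$ and the *unchanged* boundary cells form a cell partition of $M$. By Lemma 3 this is a semialgebraic CW structure.

Lift it to $F_n(k)$. Composites of cells are cells by construction. The maps $(x,t)\mapsto(h_{ut}(x),t)$, for $0\le u\le1$, give an isotopy of the interior from the identity to $H$. Its lift is the required equivariant isotopy. ∎

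### Proof of B(2)

Order the points of a configuration lexicographically. For $1\le i<k$, let the **depth** $d_i\in\{0,\dots,n-1\}$ be the number of initial coordinates in which the $i$th and $(i+1)$st points agree.

Fixing the order and the depths defines a Fox–Neuwirth cell [FN, GJ]. Its successive differences range over $\prod_i(\mathbb R_{>0}\times\mathbb R^{n-d_i-1})$, modulo dilation. It is therefore a semialgebraic cell of dimension $\sum_i(n-d_i)-1$. There are $k!\,n^{k-1}$ such cells.

The number of distinct projections of the points to the first $a$ coordinates is
$$\nu_a=1+\#\{i:d_i<a\}.$$
No $\nu_a$ can increase on passing to a limit point of a cell. At a frontier point, coordinate $d_i+1$ of some $i$th difference vanishes, so $\nu_{d_i+1}$ drops. The dimension of a cell is $\sum_{a=1}^n\nu_a-n-1$, so the frontier condition holds. Apply B(1). ∎

### Proof of B(3)

A **filtered partition** is a finite partition into semialgebraic cells $e_1,e_2,\dots$ such that each union $e_1\cup\dots\cup e_i$ is closed. No condition is placed on the dimensions.

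**Lemma 5.** For a compact semialgebraic $m$-manifold $M$ and numbers $c_j$, the following are equivalent.

- (i) The interior of $M$ has a filtered partition with $c_j$ cells of dimension $j$.
- (ii) $M$ has a PL handle decomposition on $\partial M$ with $c_j$ handles of index $j$.
- (iii) The interior of $M$ has a cell partition with $c_j$ cells of dimension $j$.

*Proof.* Ordering the cells by dimension gives (iii)⇒(i). For the other implications, work in the double $M\cup M'$.

*(i)⇒(ii).* Put $X_i=M'\cup e_1\cup\dots\cup e_i$. Triangulate compatibly, with a closed simplex $\sigma_i\subseteq e_i$ of dimension $\dim e_i$ for each $i$. Put $Y_i=X_i\setminus\operatorname{int}\sigma_i$, and let $R(\cdot)$ denote the second derived neighbourhood.

By (T3d), $R(X_i)$ is $R(Y_i)$ with one handle of index $\dim e_i$ attached. By Lemma 3 and (T3b), $R(Y_i)\cong R(X_{i-1})$ relative to $M'$. Since $R(M')$ is $M'$ with a collar attached, (ii) follows.

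*(ii)⇒(iii).* Order the handles by index. Let $H_j$ be the union of $M'$, the initial collar, and the handles of index at most $j$. We construct compact semialgebraic sets $X_j\subseteq\operatorname{int}H_j$ such that $H_j\setminus X_j$ is a semialgebraic collar $\partial H_j\times[0,1)$. Start with $X_{-1}=M'$.

Let $H^-$ be $H_{j-1}$ with a standard half-open PL collar of its boundary removed. Extend the cores of the $j$-handles through this collar, and let $Z$ be the union of $H^-$ and the extended cores. Then $H_j$ collapses to $Z$. By (T3b) and (1), $H_j\setminus Z$ is a semialgebraic half-open collar of $\partial H_j$.

Matching the two collars of $\partial H_{j-1}$ gives a semialgebraic homeomorphism
$$\alpha:H_j\setminus H^-\longrightarrow H_j\setminus X_{j-1}$$
that is the identity on $\partial H_{j-1}$ and on the $j$-handles. Put $X_j=X_{j-1}\cup\alpha(Z\setminus H^-)$. This adds one $j$-cell for each $j$-handle, with frontier in $X_{j-1}$, and preserves the collar condition. Since $\partial H_m=\emptyset$, we end with $X_m=M\cup M'$. ∎

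The generators of a semialgebraic operadic decomposition give cell partitions of the spaces $C_n(k)/\Sigma_k$. Conversely, any such partitions lift to $C_n(k)$, where B(1) applies. Lemma 5 therefore proves B(3). ∎

## 5. Counting cells

Let $g_k$ be the number of orbits of generators in arity $k$. Put $g(y)=\sum_{k\ge2}g_ky^k$ and $A(x)=\sum_{k\ge1}a_kx^k$. Since the actions are free, these are the exponential generating series of generators and of cells. Decomposing a labelled tree at its root gives
$$A=x+g(A).\tag{2}$$

If $A$ converges at $x>0$, then $x=y-g(y)$ for $y=A(x)$. Conversely, if $0<x\le y-g(y)$, then iterating (2) from 0 shows that $A(x)\le y$. Hence
$$\frac1{\text{growth rate}}=\sup_{y\ge0}\,\big(y-g(y)\big).\tag{3}$$

### Proof of A(4)

Our cells are in bijection with Salvatore's interior cells. This gives the strict inequality for $k\ge3$.

Put $\psi_c(p)=p(1-cp)/(1+p)$. Its compositional inverse is
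$$\psi_c^{-1}(x)=\frac{1-x-\sqrt{1-(4c+2)x+x^2}}{2c}.$$
Orbits of cactus words, including the unit, are counted by $\psi_1^{-1}$ [S1, §4].

For our decomposition, $g(y)=\psi_1^{-1}(y)-y$. Since $2\psi_1(p)-p=\psi_3(p)$, equation (2) gives
$$A=\psi_1\circ\psi_3^{-1}=\frac{1+5x-\sqrt{1-14x+x^2}}{12}.$$

Salvatore's generators are counted by $A(y)-y$. Since $2\psi_3-\psi_1=\psi_5$, his cells are counted by
$$\psi_3\circ\psi_5^{-1}=\frac{1+19x-\sqrt{1-22x+x^2}}{30}.$$
The reciprocals of the two radii of convergence are $7+4\sqrt3$ and $11+2\sqrt{30}$. ∎

### Proof of Theorem C

**Lower bounds.** We have $F_n(2)/\Sigma_2=\mathbb{RP}^{n-1}$, so mod 2 homology gives $g_2\ge n$. Since $\sup(y-ny^2)=1/(4n)$, formula (3) gives $\rho_n\ge4n$.

For $n=2$, the generators form a complex computing
$$H_j(F_2(k),\partial;\mathbb Q)\cong H^{2k-3-j}(C_2(k);\mathbb Q).$$
The Poincaré polynomial of $C_2(k)$ is $\prod_{i=1}^{k-1}(1+it)$ [A]. For $k\ge3$, there are therefore generators of codimensions 0 and 2. The Euler characteristic vanishes, so even and odd codimensions have equally many orbits. Hence $g_3,g_4\ge4$.

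The concave function $y-2y^2-4y^3-4y^4$ has its maximum in $[0.15,0.16]$. At $0.16$ its value is less than $0.0898$ and its derivative lies in $(-0.013,0)$. Its maximum is therefore less than $0.09$, and (3) gives $\rho_2>11.1$.

**The first upper bound.** For Fox–Neuwirth generators, $g(y)=ny^2/(1-ny)$. The supremum in (3) is $(3-2\sqrt2)/n$. So $\rho_n\le(3+2\sqrt2)n$, which is less than $11.66$ for $n=2$.

**The asymptotically sharp upper bound.** For $k\ge3$, we construct a filtered partition of $C_n(k)/\Sigma_k$ with at most $k^2n^{k-2}$ cells.

Sort the depths as $d_{(1)}\le\dots\le d_{(k-1)}$, and put $w=d_{(2)}+\dots+d_{(k-1)}$. Call a configuration **split** if $d_{(1)}<d_{(2)}$.

Cutting a split configuration at its least depth gives an unordered pair of blocks, each lying in a Fox–Neuwirth cell. Call the set of split configurations with a given pair of labelled blocks and cells a **packet**. Put $r=d_{(2)}$. Within each block the first $r$ coordinates are constant, and the only further condition is that these two vectors in $\mathbb R^r$ differ. So a packet is semialgebraically homeomorphic to $S^{r-1}\times\mathbb R^l$ for some $l$.

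By the proof of B(2), each sorted depth can only increase in a limit. This has two consequences.

- A limit point of a non-split cell with the same $w$ has all the same sorted depths. It therefore belongs to that cell.
- A split limit point of a packet with the same $w$ has the same $\nu_a$ for all $a\ge r$. Its blocks are still separated in the first $r$ coordinates, and no difference within a block has degenerated. It therefore belongs to that packet.

Order the orbits of non-split cells and packets by decreasing $w$, putting non-split cells first for each $w$. Every initial union is then closed.

A packet whose blocks have different depth sequences has trivial stabiliser, so it embeds in the quotient. Divide it into two cells, using a point of $S^{r-1}$ and its complement. Divide each other packet into its Fox–Neuwirth cells, ordered by dimension. This gives a filtered partition of the quotient, with:

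- at most $\binom{k-1}2n^{k-2}$ non-split cells, since two depths coincide;
- at most $(k-1)n^{k-2}$ cells from packets of the first kind, one for each ordered pair of depth sequences;
- at most $n^{k/2}\le n^{k-2}$ cells from the other packets, which occur only for even $k\ge4$.

The total is at most $k^2n^{k-2}$. By Lemma 5 and Theorem B, there is an operadic decomposition with $g_2=n$ and $g_k\le k^2n^{k-2}$ for $k\ge3$. At $y=1/(2n)$,
$$y-g(y)\ge\frac1{4n}-\frac1{n^2}\sum_{k\ge3}\frac{k^2}{2^k}=\frac{n-18}{4n^2}.$$
Thus $\rho_n\le4n^2/(n-18)=4n+O(1)$ for $n>18$. ∎

## 6. Regular decompositions in every dimension

If one does not ask for a size bound, all three clauses of Salvatore's theorem have analogues for every $n$.

**Proposition D.** $F_n$ has a regular semialgebraic operadic decomposition $P$. It also has a regular operadic decomposition indexed by trees with edges of two colours and vertices labelled by cells of $P$, with chain operad $\Omega\mathrm B\,C_*(P)$.

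*Proof.* Inductively, composites give a regular decomposition of $\partial F_n(k)$. Choose an equivariant semialgebraic collar with the boundary at $t=1$. For each boundary cell $e$, use the cells $e\times\{1\}$ and $e\times(0,1)$. Triangulate the quotient of the remaining compact set compatibly with the images of all the sets $e\times\{0\}$, and lift. Every closed cell is a ball whose boundary is a union of cells of lower dimension. This constructs $P$.

The cells of $WP$ are indexed by trees labelled by cells of $P$, where each edge has length either in $(0,1)$ or equal to 1. Their closures are products of balls, because the compositions of $P$ are embeddings. Grafting sends products of cells to cells. Finally, $C_*(WP)\cong\Omega\mathrm B\,C_*(P)$ by [BM], and $WP\cong F_n$ as topological operads by [S2]. ∎
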